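# Unique continuation for geodesic ray transforms: true for analytic and generic metrics, false in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Krishnan and Sahoo proved a unique continuation theorem for the Euclidean ray transform of symmetric tensor fields. We study the same statement on simple Riemannian manifolds, in every dimension and for every tensor order. It holds for all real-analytic metrics and for a residual set of smooth metrics. It fails for some smooth metrics arbitrarily close to the Euclidean one. The positive results rest on a local theorem about analytic singular kernels, which replaces the fractional Laplacian of the Euclidean theory.

## 1. Introduction

### The problem

Throughout, $n\ge2$ and "analytic" means real-analytic. Let $(X,g)$ be a Riemannian $n$-manifold without boundary such that

**(S)** for every $x$, the map $\exp_x$ is a diffeomorphism from its maximal domain onto $X$.

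Examples are $\mathbb R^n$, all complete simply connected manifolds without conjugate points, and the interiors of compact simple manifolds. Under (S), $X$ is diffeomorphic to $\mathbb R^n$ and geodesics leave every compact set.

For a compactly supported symmetric $m$-tensor field $f$ and a unit vector $\theta\in S_xX$, put
$$
If(x,\theta)=\int f\big(\dot\gamma_{x,\theta}(t),\dots,\dot\gamma_{x,\theta}(t)\big)\,dt,\qquad
Nf(x)=\int_{S_xX}If(x,\theta)\,\theta_\flat^{\otimes m}\,d\theta .
$$
Thus $N$ is the usual normal operator. Both operators extend to $f\in\mathcal E'(X;S^m)$, because they consist of a pullback by a submersion followed by proper fibre integrations.

Let $d$ be the symmetrized covariant derivative, so that $I(dv)=0$ for $v\in\mathcal E'$. Call $f$ *potential near $x_0$* if $f=dv_0$ near $x_0$ for some distribution $v_0$. Fields of negative order are zero by convention. In $\mathbb R^n$, being locally potential is equivalent to the vanishing of the Saint-Venant operator.

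**Definition.** The metric $g$ has the *unique continuation property* $\mathrm{UCP}_m$ if the following holds. Whenever $f\in\mathcal E'(X;S^m)$ is potential near a point $x_0$ and $Nf$ vanishes to infinite order at $x_0$, we have $f=dv$ for some $v\in\mathcal E'(X;S^{m-1})$.

This property gives uniqueness in the *interior problem*: if $f$ is known on a small open set $U$, then its integrals over the geodesics through $U$ determine it everywhere, up to a potential field.

### Previously known results

**Euclidean space.** Ilmavirta and Mönkkönen proved $\mathrm{UCP}_0$ and $\mathrm{UCP}_1$ [2], building on work of M. Riesz. Agrawal, Krishnan and Sahoo [1] treated all $m$, as well as the momentum and transverse transforms. Ilmavirta, Kow and Sahoo [3] obtained further results for momentum transforms. The interior problem with a known subregion was studied earlier in tomography, for example in [4]. These proofs use exact identities with the fractional Laplacian or the Hilbert transform, which are unavailable for a general metric.

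**Manifolds.** Stefanov and Uhlmann [5] proved full-data injectivity, modulo potential fields, for analytic and generic simple metrics. Partial-data results include the analytic support theorems [6, 7] and the local theorem of Uhlmann and Vasy [8]. These continue the vanishing of $f$ across a hypersurface by using measured geodesics *tangent* to it. If $f$ is supported in a shell around $U$, no measured geodesic is tangent to the shell, so they do not solve the interior problem.

I know of no earlier proof of $\mathrm{UCP}_m$ for general analytic or generic metrics, and of no earlier simple counterexample, even for $m=0$. This account of the literature is from memory.

### New results

**Theorem A (analytic metrics).** *Every analytic $(X,g)$ satisfying (S) has $\mathrm{UCP}_m$ for all $m\ge 0$.*

*More generally, let $f\in\mathcal E'(X;S^m)$, and let $a,b$ be analytic symmetric $m$-tensor fields on $X$. Suppose that $f-a$ is potential near $x_0$ and that $Nf-b$ vanishes to infinite order at $x_0$. Let $\Sigma\supset\operatorname{supp}f$ be any compact set with connected complement. Then $f=dv$ with $\operatorname{supp}v\subset\Sigma$.*

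**Theorem B (generic metrics).** *Let $\mathcal G$ be the space of smooth simple metrics on the closed unit ball, with the $C^\infty$ topology. There is a dense $G_\delta$ subset of $\mathcal G$ whose elements have $\mathrm{UCP}_m$ on the open ball for all $m\geq 0$.*

**Theorem C (counterexamples).** *On $\{|x|\le5\}\subset\mathbb R^n$ there are smooth simple metrics, arbitrarily $C^\infty$-close to the Euclidean metric, with the following property. For every $m\geq0$ there is a smooth symmetric $m$-tensor field $f$, supported in $\{3<|x|<4\}$, such that $If=0$ on all geodesics meeting $\{|x|<1\}$ but $If\not\equiv0$. In particular, $\mathrm{UCP}_m$ fails for every $m$.*

Section 4 also extends the momentum and transverse results of [1] to analytic manifolds. Section 7 gives an application to anisotropic nonlocal operators.

We use standard facts about ODEs, homogeneous distributions, and Sobolev and analytic elliptic regularity. We also use that simplicity is an open condition on the metric.

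## 2. A local theorem for analytic kernels

Let $V\subset\mathbb R^n$ be open and let $\alpha\le1$. An *analytic kernel of type $\alpha$* is a square-matrix-valued function $K(x,y)$, analytic for $x\ne y$ in $V$, such that
$$K(y+r\omega,y)=r^{\alpha-n}B(y,r,\omega)\qquad(r>0\text{ small},\ |\omega|=1),$$
where $B$ is analytic near $V\times\{0\}\times S^{n-1}$. For a unit vector $\nu$ define
$$
\sigma(y,\nu)=
\begin{cases}
\displaystyle\int_{S^{n-1}\cap\nu^\perp}B(y,0,\omega)\,d\omega,&\alpha=1,\\[2ex]
\displaystyle\int_{z\cdot\nu=1}|z|^{\alpha-n}B(y,0,z/|z|)\,dz,&\alpha<1.
\end{cases}
$$
On $S^0$ we use counting measure. For vector-valued $u\in\mathcal E'(V)$, the function $Pu(x)=\int K(x,y)u(y)\,dy$ is analytic off $\operatorname{supp}u$. We only use it there.

**Theorem 1.** *Let $D\Subset V$ be an open ball disjoint from $\operatorname{supp}u$. Let $y_0\in\partial D$, with inner unit normal $\nu$. Suppose that $\sigma(y_0,\nu)$ is invertible and that $Pu|_D$ extends analytically to a neighbourhood of $y_0$. Then $y_0\notin\operatorname{supp}u$.*

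This is an antilocality statement in the tradition of Segal–Goodman and Liess [9], and it may overlap with results in that literature. The proof below is self-contained. It combines Holmgren's convexification, the continuation argument familiar from the truncated Hilbert transform, and Nagumo's weighted norms.

### Step 0. Normalization

Write $y=(y',y_n)$. After a rigid motion, $y_0=0$ and $\nu=-e_n$.

Analytic changes of variables $\Psi$ preserve our class of kernels. Indeed, $\Psi(y+r\omega)-\Psi(y)=rY(y,r,\omega)$ with $Y$ analytic and nonzero, so $B$ is replaced by
$$|Y|^{\alpha-n}B\big(\Psi (y),r|Y|,Y/|Y|\big)\,|\det\Psi'(y)|.$$
If $\Psi(0)=0$ and $\Psi'(0)$ is the identity, then $\sigma(0,\nu)$ is unchanged.

Take $y_n+\lambda|y'|^2$, with $\lambda$ large, as the new last coordinate. Then, near $0$,
$$\operatorname{supp}u\subset\{y_n\ge|y'|^2\},\qquad Pu|_{\{x_n<0\}}\text{ extends analytically across }0. \tag{1}$$
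Both properties survive multiplying $u$ by a cutoff equal to $1$ near $0$.

Below, $C$ denotes constants independent of the indices and of the quantities $h,\rho,\varepsilon,T$ introduced later. Subscripts indicate additional dependence.

### Step 1. Integrating the kernel over hyperplanes

Put $k(y,z)=K(y+z,y)^{\mathsf T}$. Expanding $B$ in powers of $r$ gives $k=\sum_{j\ge0}k_j$ for small $y$ and small $z\neq0$, where $k_j$ is positively homogeneous in $z$ of degree $\alpha-n+j$.

For some $R\in(0,1)$, each $k_j$ is holomorphic and bounded by $C^{j+1}$ when $y\in\mathbb C^n$, $|y|_\infty<2R$, and $z$ lies in a fixed complex neighbourhood of $S^{n-1}$. Decrease $R$ so that $\sigma(y,-e_n)$ has a bounded inverse for these $y$. Fix $c\in(0,1)$ such that $(\omega,-s)$ lies in that neighbourhood for all $\omega\in S^{n-2}$ and complex $|s|\le2c$.

Set $\Delta=\{y'\in\mathbb C^{n-1}:|y'|_\infty<R\}$ and $\mu_\ell=\alpha-1+\ell$. On $\mathbb C\setminus(-\infty,0]$ define
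$$\Phi_\mu(\tau)=\tau^\mu\quad(\mu\notin\mathbb N_0),\qquad \Phi_\mu(\tau)=\tau^\mu\log\tau\quad(\mu\in\mathbb N_0).$$

**Claim.** There is $\rho\in(0,R/8)$ such that, for every holomorphic vector function $h$ on $\Delta$, real $|y|_\infty<R/2$, and $0<\tau<c\rho$,
$$
\int_{|z'|<\rho}k(y,z',-\tau)\,h(y'+z')\,dz'=\sum_{\ell\ge0}\Phi_{\mu_\ell}(\tau)\,Q_\ell h(y)+H_h(y,\tau). \tag{2}
$$
Here $H_h$ is holomorphic for $|y|_\infty<R/2$, $|\tau|<c\rho$, and
$$Q_\ell h(y)=\sum_{|\beta|\le\ell}q_{\ell\beta}(y)\frac{\partial^\beta h(y')}{\beta!},\qquad |q_{\ell\beta}|\le C^{\ell+1},\qquad q_{00}=\pm\sigma(\cdot,-e_n)^{\mathsf T}, \tag{3}$$
with $q_{\ell\beta}$ holomorphic for $|y|_\infty<2R$.

*Proof.* The integrand in (2) equals $\sum_\ell\sum_{|\beta|\le\ell}\kappa_{\ell\beta}\,\partial^\beta h(y')/\beta!$, where $\kappa_{\ell\beta}=k_{\ell-|\beta|}\,z'^\beta$ has degree $\mu_\ell-n+1$ in $z$. Fix $\kappa=\kappa_{\ell\beta}$ and $\mu=\mu_\ell$. By Cauchy's inequalities,
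$$\int_{S^{n-2}}\kappa(y,\omega,-s)\,d\omega=\sum_{i\ge0}\psi_i(y)s^i,\qquad|\psi_i|\le C^{\ell+1}(2c)^{-i}.$$
Splitting the integral at $|z'|=\tau/c$ and using homogeneity, we get
$$
\int_{|z'|<\rho}\kappa(y,z',-\tau)\,dz'
=\tau^\mu\int_{|z'|<1/c}\kappa(y,z',-1)\,dz'+\sum_i\psi_i\,\tau^i\int_{\tau/c}^\rho r^{\mu-1-i}\,dr .
$$
Moreover,
$$
\tau^i\int_{\tau/c}^\rho r^{\mu-1-i}\,dr=
\begin{cases}
(\rho^{\mu-i}\tau^i-c^{\,i-\mu}\tau^\mu)/(\mu-i),&i\ne\mu,\\
\tau^\mu(\log(c\rho)-\log\tau),&i=\mu.
\end{cases}
$$
The nonzero numbers $|\mu_\ell-i|$ have a positive lower bound. Hence the integral of $\kappa$ equals $q_{\ell\beta}\Phi_\mu(\tau)+H_{\ell\beta}$, where
$$
q_{\ell\beta}=
\begin{cases}
\displaystyle\int_{|z'|<1/c}\kappa(y,z',-1)\,dz'+\sum_i\frac{\psi_i\,c^{\,i-\mu}}{i-\mu},&\mu\notin\mathbb N_0,\\[1ex]
-\psi_\mu,&\mu\in\mathbb N_0,
\end{cases}
$$
and $H_{\ell\beta}$ is holomorphic and bounded by $C_\rho(C\rho)^\ell$ for $|\tau|<c\rho$.

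This formula gives the bound in (3). For $\ell=0$ it gives $q_{00}=-\psi_0$ if $\alpha=1$, and $q_{00}=\int_{\mathbb R^{n-1}}k_0(y,z',-1)\,dz'$ if $\alpha<1$, as required.

Finally, $|\partial^\beta h|/\beta!\le C_h(4/R)^{|\beta|}$ for $|y'|_\infty<R/2$, and there are at most $2^{n\ell}$ indices with $|\beta|\le\ell$. So all the series converge uniformly once $\rho$ is small, independently of $h$. ∎

### Step 2. Continuing around the support

Choose $\varepsilon>0$ much smaller than $c\rho$, independently of $h$. Cut off $u$ so that it is supported in $\{|y|<\varepsilon,\ y_n\ge|y'|^2\}$, and let $j_0$ be its order. For $-\varepsilon<t<0$ put
$$F(t)=\int_{|x'|<2\rho}h(x')\cdot Pu(x',t)\,dx' .$$

The function $Pu|_{\{x_n<0\}}$ extends analytically across every point $(x',0)$ with $|x'|\le2\rho$. For $x'=0$ this is (1), and the other points lie outside $\operatorname{supp}u$. By compactness, $F$ extends holomorphically to a disc $|t|<\varepsilon_1\le\varepsilon$, with $\varepsilon_1$ independent of $h$.

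Now insert the definition of $Pu$ into $F$ and integrate first in $x'$. The region $|x'-y'|\ge\rho$ stays away from the diagonal. It contributes a function smooth in $y$ and holomorphic in $|t|<\varepsilon$, as one sees in polar coordinates about $y'$. On the remaining region use (2) with $\tau=y_n-t$. Up to a function holomorphic in $|t|<\varepsilon$, we find that $F$ equals
$$F_1(t)=\sum_\ell\big\langle u_\ell(s),\Phi_{\mu_\ell}(s-t)\big\rangle,\qquad\text{where }\ \langle u_\ell,\varphi\rangle=\langle u,\varphi(y_n)Q_\ell h\rangle .$$
The distributions $u_\ell$ are supported in $[0,\varepsilon)$, and
$$|\langle u_\ell,\varphi\rangle|\le C_{u,h}\,C^\ell\,\|\varphi\|_{C^{j_0}[-\varepsilon,\varepsilon]}.$$

Each term of $F_1$ is holomorphic on the slit disc $\{|t|<\varepsilon\}\setminus[0,\varepsilon)$. If $\mu_\ell\ge j_0+1$, the term extends continuously to the slit from either side and is bounded by $C_{u,h,\varepsilon}(\ell+1)^{j_0}(2C\varepsilon)^\ell$. For small $\varepsilon$ the tail of the series therefore converges uniformly, up to the slit.

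By the identity theorem, $F_1$ extends holomorphically to $|t|<\varepsilon_1$. Its jump across the real axis thus vanishes there.

To compute the jump, let $\chi_+^\mu=t_+^\mu/\Gamma(\mu+1)$, continued analytically in $\mu$. We have the standard identities [10, §3.2]
$$\chi_+^\mu*\chi_+^{\mu'}=\chi_+^{\mu+\mu'+1},\qquad \Phi_\mu(-t+i0)-\Phi_\mu(-t-i0)=c_\mu\chi_+^\mu(t).$$
Here $c_\mu=-2\pi i/\Gamma(-\mu)$ for $\mu\notin\mathbb N_0$, and $c_\mu=2\pi i(-1)^\mu\mu!$ for $\mu\in\mathbb N_0$. In particular $c_{\mu_0}\ne0$ and $|c_{\mu_\ell}|\le C\,\ell!$. The vanishing of the jump reads
$$\sum_\ell c_{\mu_\ell}\,u_\ell*\chi_+^{\mu_\ell}=0\quad\text{on }(-\infty,\varepsilon_1).$$
All terms are supported in $[0,\infty)$ and the tail converges uniformly, so we may convolve termwise with $\chi_+^{j-\alpha}$. For all integers $j>j_0$, all $0<T<\varepsilon_1$ and all holomorphic $h$ on $\Delta$, this yields
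$$\sum_{\ell\ge0}\frac{c_{\mu_\ell}}{(j+\ell)!}\,\big\langle u,(T-y_n)_+^{j+\ell}\,Q_\ell h\big\rangle=0. \tag{4}$$

### Step 3. Uniqueness for (4)

Define the moments $m_j(h)=\langle u,(T-y_n)_+^j\,h(y')\rangle$ for $j>j_0$. Expand the coefficients of $Q_\ell$ about $y_n=T$:
$$\frac{c_{\mu_\ell}}{\ell!}\,Q_\ell=\sum_{p\ge0}(T-y_n)^p\,Q_{\ell p}.$$
Each $Q_{\ell p}$ is a combination of the operators $\partial^\beta/\beta!$ with $|\beta|\le\ell$, whose coefficients are holomorphic on $\Delta$ and bounded by $C^{\ell+p+1}$. The operator $Q_{00}$ is multiplication by a matrix whose inverse is bounded uniformly in $T$. Multiplying (4) by $j!$ gives
$$m_j(Q_{00}h)=-\sum_{\ell+p\ge1}\binom{j+\ell}{\ell}^{-1}m_{j+\ell+p}(Q_{\ell p}h). \tag{5}$$

Put $\delta(y')=1-|y'|_\infty/R$ and $\|h\|_j=\sup_\Delta\delta^j|h|$. For $\ell\ge1$ and $|\beta|\le\ell$, apply Cauchy's inequality on the polydisc about $y'$ of radius $R\,\delta(y')\,\ell/(j+\ell)$. On this polydisc $\delta\ge\delta(y')\,j/(j+\ell)$. Therefore
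$$
\Big\|\frac{\partial^\beta h}{\beta!}\Big\|_{j+\ell}
\le R^{-\ell}\Big(\frac{j+\ell}{\ell}\Big)^{\ell}\Big(1+\frac\ell j\Big)^{j}\|h\|_j
\le\Big(\frac eR\Big)^\ell\binom{j+\ell}{\ell}\|h\|_j .
$$
Since $\delta\le1$, it follows for all $\ell,p\geq0$ that
$$\|Q_{\ell p}h\|_{j+\ell+p}\le C^{\ell+p+1}\binom{j+\ell}{\ell}\|h\|_j .$$

Let $M_j=\sup\{|m_j(h)|:\|h\|_j\le1\}$, and apply (5) to $Q_{00}^{-1}h$. The binomial coefficients cancel, leaving
$$M_j\le\sum_{i\ge1}A^iM_{j+i}, \tag{6}$$
with $A$ independent of $j$ and $T$.

On the other hand, $\{|y'|<R/4,\ |y_n|<R,\ y_n>-T\}$ is a neighbourhood of $\operatorname{supp}u$. On it we have $(T-y_n)_+\le2T$ and $\|h\|_{C^{j_0}}\le C_{j_0}2^j\|h\|_j$. Hence $M_j\le C_{u,T}\,j^{j_0}(4T)^j$, and so
$$M:=\sup_{j>j_0}\,(5T)^{-j}M_j<\infty .$$
Choose $T$ with $5AT\le1/3$. Then (6) gives $M\le M/2$, so all the $m_j$ vanish.

Thus $u$ annihilates $(T-y_n)_+^{j_0+1}\varphi$ for every polynomial $\varphi$, and by density for every smooth $\varphi$. Therefore $u=0$ on $\{y_n<T\}$. This proves Theorem 1. ∎

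## 3. Two geometric lemmas

In Sections 3 and 4, $(X,g)$ is analytic and satisfies (S). Let $\mathcal V$ be an analytic vector bundle over $X$, and let $W(x,\theta,t):\mathcal V_{\gamma_{x,\theta}(t)}\to\mathcal V_x$ be linear maps depending analytically on $(x,\theta,t)$. Put
$$N_Wf(x)=\int_{S_xX}\!\int W(x,\theta,t)f(\gamma_{x,\theta}(t))\,dt\,d\theta,\qquad
\sigma_W(x,\xi)=\int_{S_xX\cap\ker\xi}W(x,\theta,0)\,d\theta .$$
The operator $N$ corresponds to $Wf=f(\dot\gamma,\dots,\dot\gamma)\,\theta_\flat^{\otimes m}$.

**Lemma 2.**

1. *The kernel of $N_W$ is analytic off the diagonal. In analytic charts and frames it is an analytic kernel of type $1$, and $\sigma=2\sigma_W$ at any point where $g_{ij}=\delta_{ij}$.*
2. *If $f\in\mathcal E'$ is analytic near $x_1$, then so is $N_Wf$.*

*Proof.* (1) By (S), $\eta(x,y)=\exp_x^{-1}y$ is analytic on $X\times X$. With $t=|\eta|_g$ and $\theta=\eta/t$, the kernel is
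$$K(x,y)=\big(W(x,\theta,t)+W(x,-\theta,-t)\big)\,t^{1-n}\sqrt{\det g(x)}\;|\det\partial_y\eta|. \tag{7}$$
In a chart, $\eta(y+r\omega,y)=rY(y,r,\omega)$ with $Y$ analytic and $Y(y,0,\omega)=-\omega$. So $t=r|Y|_g$ and $\theta=Y/|Y|_g$ extend analytically to $r=0$. At a point where $g_{ij}=\delta_{ij}$ we get $B(y,0,\omega)=W(y,\omega,0)+W(y,-\omega,0)$.

(2) Let $D$ be a small geodesic ball about $x_1$ such that $f$ is analytic near $\overline D$. By (1), $N_W(f-1_Df)$ is analytic in $D$. For $x$ near $x_1$, the $t$-integral in $N_W(1_Df)(x)$ runs between the two times at which $\gamma_{x,\theta}$ crosses $\partial D$. The crossings are transversal, so these times are analytic in $(x,\theta)$. Hence $N_W(1_Df)$ is analytic near $x_1$ too. ∎

The next lemma provides the radial gauge, in the spirit of the semigeodesic gauge of [5].

**Lemma 3.** *Let $m\ge1$ and $o\in X$, and let $Z=\partial_r$ in geodesic polar coordinates about $o$.*

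1. *If $F\in\mathcal D'(X;S^m)$ vanishes near $o$, there is $w\in\mathcal D'(X;S^{m-1})$, vanishing near $o$, with $\iota_Z(F-dw)=0$.*
2. *If $F$ is analytic on $X$, every analytic solution of $dw=F$ near $o$ extends to an analytic solution on $X$.*

*Proof.* Let $w^{(j)}$ collect the components of $w$ with exactly $j$ angular indices. We have
$$m\,(dw)_{a_1\dots a_jr\dots r}=(m-j)\nabla_rw_{a_1\dots a_jr\dots r}+\sum_{i=1}^j\nabla_{a_i}w_{a_1\dots\widehat{a_i}\dots a_jr\dots r}.$$
Since $\nabla_ZZ=0$, the equation $\iota_Z(F-dw)=0$ takes the triangular form
$$(m-j)\,\partial_rw^{(j)}+A_jw^{(j)}=mF^{(j)}+L_j\big(w^{(0)},\dots,w^{(j-1)}\big),\qquad0\le j\le m-1.$$
The matrices $A_j$ and the differential operators $L_j$ have analytic coefficients on $X\setminus\{o\}$. We solve these linear ODEs successively along the rays, by variation of constants.

For (1), start from zero at small $r$. This involves only multiplication by smooth matrices and integration in $r$, so it is valid for distributions.

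For (2), take the local solution as initial data on a small sphere. The resulting $w$ is analytic, and by uniqueness it agrees with the local solution near $o$. The analytic field $dw-F$ vanishes near $o$, hence on $X$. ∎

## 4. Proof of Theorem A

**Fixing the gauge.** Write $f-a=dv_0$ near $x_0$, where after a cutoff $v_0\in\mathcal E'(X)$. Apply Lemma 3(1) to $f-a-dv_0$ with $o=x_0$. We obtain $w\in\mathcal D'(X)$, equal to $v_0$ near $x_0$, such that
$$u:=f-a-dw$$
vanishes near $x_0$ and satisfies $\iota_Zu=0$. For $m=0$, simply put $u=f-a$.

Let $x_1\in X$, and let $\chi\in C_c^\infty(X)$ equal $1$ near $x_1$. The compactly supported field $f-d(\chi w)-\chi u$ equals $a$ near $x_1$. Since $N d(\chi w)=0$, Lemma 2(2) shows that
$$Nf-N(\chi u)\ \text{ is analytic near }x_1. \tag{8}$$
In particular, $Nf$ is analytic on $X\setminus\operatorname{supp}u$. It therefore equals $b$ on the component of this set that contains $x_0$.

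**The field $u$ vanishes.** Suppose that $\exp_{x_0}\eta\in\operatorname{supp}u$. Choose an open ellipsoid $\mathcal O\subset T_{x_0}X$ that contains the segment $[0,\eta]$ and whose closure lies in the domain of $\exp_{x_0}$. Let $\lambda\in(0,1)$ be the largest number for which $\Omega=\exp_{x_0}(\lambda\mathcal O)$ misses $\operatorname{supp}u$.

Then $Nf=b$ on $\Omega$, and there is a point $x_1\in\partial\Omega\cap\operatorname{supp}u$. A nonzero conormal $\xi$ to $\partial\Omega$ at $x_1$ satisfies $\xi(Z)\ne0$, because $0$ is an interior point of the ellipsoid.

Take an analytic chart at $x_1$ with $g_{ij}(x_1)=\delta_{ij}$, a cutoff $\chi$ supported in it, and a small coordinate ball $D\subset\Omega$ tangent to $\partial\Omega$ at $x_1$. By (8), $N(\chi u)|_D$ extends analytically across $x_1$.

The field $\chi u$ is a section of the analytic bundle $E=\ker\iota_Z\subset S^m$. Let $\pi$ be the orthogonal projection onto $E$. By Lemma 2, $\pi N|_E$ has an analytic kernel of type $1$, and at $(x_1,\xi)$
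$$\langle\sigma e,e\rangle=2\int_{S_{x_1}X\cap\ker\xi}|e(\theta,\dots,\theta)|^2\,d\theta,\qquad e\in E_{x_1}.$$
If this is zero, the polynomial $\theta\mapsto e(\theta,\dots,\theta)$ vanishes on $\ker\xi$. It is also invariant under translation by $Z$, and $T_{x_1}X=\ker\xi\oplus\mathbb RZ$. Hence $e=0$.

So $\sigma$ is invertible, and Theorem 1 gives $x_1\notin\operatorname{supp}u$. This contradiction proves that $f=a+dw$ on $X$.

**Compact support of the potential.** If $m=0$, then $f=a$ is analytic and compactly supported, so $f=0$.

Let $m\ge1$. On the connected set $X\setminus\Sigma$ we have $dw=-a$. Since $d^*d$ is elliptic with analytic coefficients, $w$ is analytic there. Lemma 3(2), centred at a point of $X\setminus\Sigma$, gives an analytic field $\tilde w$ on $X$ with $d\tilde w=-a$ and $\tilde w=w$ near that point. By analytic continuation, $\tilde w=w$ on all of $X\setminus\Sigma$. Then $v=w-\tilde w$ is supported in $\Sigma$ and $dv=f$. ∎

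**Remark 4.** If $f=a$ near $x_0$, we can take $v_0=0$. Then $v=-\tilde w$ near $x_0$, so $v$ also agrees near $x_0$ with a field that is analytic on $X$.

**Corollary 5.** *Let $(X,g)$ be analytic and satisfy (S). Let $U\neq\emptyset$ be open and let $f$ be a compactly supported distribution.*

1. *(Momentum transforms.) Let $f$ be a symmetric $m$-tensor field, let $0\le k\le m$, and put $I^kf(x,\theta)=\int t^kf(\dot\gamma,\dots,\dot\gamma)\,dt$. If $f=d^{k+1}v_0$ on $U$ and $I^kf=0$ on $SX|_U$, then $f=d^{k+1}v$ with $v\in\mathcal E'$.*
2. *(Analytic weights.) Let $f$ be a section of $\mathcal V$, and suppose $\sigma_W(x,\xi)$ is invertible for all $x$ and all $\xi\ne0$. If $f=0$ on $U$ and $N_Wf$ vanishes to infinite order at a point of $U$, then $f=0$.*
3. *(Transverse transform.) Let $n\ge3$ and let $f$ be a symmetric tensor field. If $f=0$ on $U$ and its transverse ray transform vanishes on the geodesics meeting $U$, then $f=0$.*

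*Proof.* (1) We have $I^j(dv)=-jI^{j-1}v$, and differentiating $I^jf$ along the geodesic flow gives $-jI^{j-1}f$. After subtracting $d^{k+1}(\chi v_0)$ and shrinking $U$, we may therefore assume that $f=0$ on $U$ and $I^jf=0$ over $U$ for all $j\le k$.

Fix $x_0\in U$. Suppose that $f=d^jf_j$ for some $j\le k$, where $f_j\in\mathcal E'$ agrees near $x_0$ with a field analytic on $X$. This holds for $j=0$. Then $If_j=(-1)^jI^jf/j!=0$ over $U$. Theorem A and Remark 4 give $f_j=df_{j+1}$ with $f_{j+1}$ of the same kind. Induction completes the proof.

(2) Repeat the ellipsoid argument with $u=f$, $b=0$ and $E=\mathcal V$.

(3) The transverse transform is $\int Wf\,dt$, where $W$ is parallel transport to $x$ followed by the orthogonal projection $\Pi_\theta$ onto $\ker\iota_\theta$. If $\sigma_W(x,\xi)e=0$, then $\Pi_\theta e=0$ for all unit $\theta\in\ker\xi$. For $n\ge3$, every vector $\eta$ is orthogonal to such a $\theta$, so $e(\eta,\dots,\eta)=0$. Thus $e=0$, and (2) applies. ∎

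## 5. Proof of Theorem B

Passing from analytic to generic metrics is an idea of [5], where it rests on a stability estimate. Theorem C shows that our property is not open, so we use a category argument instead.

The set $\mathcal G$ is open in a Fréchet space, hence is a Baire space. Metrics with polynomial coefficients are dense in it. Put $\Sigma_k=\{|x|\le1-1/k\}$, and let $\|\cdot\|_s$ now denote the $H^s(\mathbb R^n)$ norm.

For integers $m\geq0$ and $k,l\geq2$, let $\mathcal F_{m,k,l}$ be the set of $g\in\mathcal G$ for which there are $x_0\in\Sigma_k$ and a symmetric $m$-tensor field $f$ such that:

- (i) $\operatorname{supp}f\subset\Sigma_k\setminus B(x_0,1/k)$ and $\|f\|_{-k}\le l$;
- (ii) $N_gf$ vanishes to infinite order at $x_0$;
- (iii) $\|f-d_gv\|_{-k-1}\ge1$ for all smooth $v$ supported in $\Sigma_{k+1}$.

**Each $\mathcal F_{m,k,l}$ is closed.** Let $g_i\to g$ in $\mathcal G$, with corresponding $x_i$ and $f_i$. Along a subsequence, $x_i\to x_0$, and $f_i\to f$ weakly in $H^{-k}$ and strongly in $H^{-k-1}$. Conditions (i) and (iii) pass to the limit.

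By continuous dependence for ODEs and the inverse function theorem, the kernels (7) converge in $C^\infty$ on compact sets off the diagonal. Since the $f_i$ eventually vanish on a fixed neighbourhood of $x_0$, we get $N_{g_i}f_i\to N_gf$ in $C^\infty$ near $x_0$. So (ii) passes to the limit too.

**It contains no analytic metric.** For analytic $g$, conditions (i), (ii) and Theorem A give $f=dv$ with $\operatorname{supp}v\subset\Sigma_k$. By ellipticity $v\in H^{1-k}$. Mollifying $v$ contradicts (iii). Hence $\mathcal F_{m,k,l}$ is nowhere dense.

**Every metric for which $\mathrm{UCP}_m$ fails lies in some $\mathcal F_{m,k,l}$.** Let $f$ and $x_0$ be a counterexample. After subtracting a compactly supported potential field, $f$ vanishes near $x_0$. Choose $k$ so that $f\in H^{-k}$ and the support condition in (i) holds.

The operator $d$ has injective principal symbol, so
$$\|v\|_{-k}\le C\big(\|dv\|_{-k-1}+\|v\|_{-k-1}\big)\qquad(\operatorname{supp}v\subset\Sigma_{k+1}).$$
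A compactly supported solution of $dv=0$ is smooth, and $v(\dot\gamma,\dots,\dot\gamma)$ is constant along geodesics, so $v=0$. By Rellich's theorem, the last term in the estimate can therefore be dropped.

Consequently any $H^{-k-1}$ limit of such fields $dv$ is again $d$ of a compactly supported distribution. Since $f$ is not of this form, it has positive distance from these fields. Rescaling $f$ gives (iii), and we then choose $l$ large.

The complement of $\bigcup\mathcal F_{m,k,l}$ is the required dense $G_\delta$ set. ∎

## 6. Proof of Theorem C

Boman [11] showed that smooth *weights* can destroy injectivity of the Radon transform. Our example has no weight. We choose a field whose Euclidean interior data are very small, and cancel those data exactly by bending the geodesics near the origin.

**The radial profile.** For real $F\in C_c^\infty(3,4)$ and complex $|\zeta|\le5$, put
$$S(\zeta)=\int F(r)(r^2-\zeta)^{-1/2}\,dr .$$
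We claim that $\sup|S|$ can be made arbitrarily small subject to $\int F=1$.

Otherwise $|\int F|\le C\sup|S|$ for all $F$. By the Hahn–Banach theorem there is then a complex measure $\lambda$ on the disc such that
$$1=\operatorname{Re}\int(r^2-\zeta)^{-1/2}\,d\lambda(\zeta)\qquad(3<r<4).$$
The right side is analytic for $r>\sqrt5$ and tends to $0$ at infinity, which is impossible.

Fix $F$ with $\int F=1$ and $\sup|S|$ small. By Cauchy's inequalities, $S$ is small in $C^\infty[0,4]$.

**The metric.** Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Define
$$\vartheta(\zeta)=\chi(\zeta)\,\frac{\arctan\big(\sqrt\zeta\,S(\zeta)\big)}{\sqrt\zeta},$$
extended by zero for $\zeta\geq4$. This function is smooth on $[0,\infty)$ and small in $C^\infty$.

The Abel transform $\mathcal A\phi(\zeta)=\int_0^\infty\phi(\zeta+s^2)\,ds$ satisfies $\mathcal A^2\phi(\zeta)=\frac\pi4\int_\zeta^\infty\phi$, by polar coordinates. Thus $\phi=-\frac4\pi\mathcal A\vartheta'$ solves $\mathcal A\phi=\vartheta$. It is smooth, small in $C^\infty$, and zero for $\zeta\ge4$.

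With $r=|x|$ and $\phi=\phi(r^2)$, set
$$g=(1+r^2\phi)^2dr^2+r^2g_{S^{n-1}}=|dx|^2+(2\phi+r^2\phi^2)(x\cdot dx)^2 .$$
This metric is smooth, is Euclidean for $r\ge2$, and is as close to the Euclidean metric as we wish. In particular, it is simple on $\{r\le5\}$.

**Its geodesics.** A geodesic that misses the origin lies in a plane through the origin. Let $p>0$ be its smallest radius. Clairaut's relation gives
$$|dt|=\frac{(1+r^2\phi)\,r\,|dr|}{\sqrt{r^2-p^2}} .$$
For suitable orthonormal vectors $e,e'$, its outgoing and incoming halves are $r(e\cos\Theta\pm e'\sin\Theta)$, where
$$\Theta(r)=\int_p^r\frac{p\,(1+s^2\phi(s^2))}{s\sqrt{s^2-p^2}}\,ds .$$
For $r\ge\max(2,p)$ this equals $\arccos(p/r)+\delta$, with
$$\delta=p\,\mathcal A\phi(p^2)=p\,\vartheta(p^2).$$
By construction,
$$\tan\delta=pS(p^2)\quad(p\le1),\qquad\delta=0\quad(p\ge2). \tag{9}$$

**The fields.** Put
$$f_0=F(r)\frac{x_1}r,\qquad f_1=G(r)\,x_1\,dr,\qquad G=F+(rF)'.$$
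Extend $S$ to all $p>0$ by $S(p^2)=\int_p^\infty F(r)(r^2-p^2)^{-1/2}dr$. We have $\int G=1$, and integration by parts gives
$$\int_p^\infty G(r)\sqrt{r^2-p^2}\,dr=-p^2S(p^2).$$
On the supports of $F$ and $G$,
$$r\cos\Theta=p\cos\delta-\sqrt{r^2-p^2}\,\sin\delta,\qquad r\sin\Theta=\sqrt{r^2-p^2}\,\cos\delta+p\sin\delta .$$
Let $e_1,e_1'$ be the first components of $e,e'$. Adding the contributions of the two halves of the geodesic gives
$$If_0=2e_1\int_p^\infty \frac{F\,r\cos\Theta}{\sqrt{r^2-p^2}}\,dr=2e_1\big(pS(p^2)\cos\delta-\sin\delta\big),$$
$$If_1=2e_1'\int_p^\infty G\,r\sin\Theta\,dr=-2e_1'\,p\,\big(pS(p^2)\cos\delta-\sin\delta\big).$$

By (9), both expressions vanish for $0<p<1$. By continuity they also vanish on geodesics through the origin. So $If_0=If_1=0$ on every geodesic meeting $\{r<1\}$.

For $p\geq2$ the common factor is $pS(p^2)$. Now $S$ is the Abel transform of $F(\sqrt\zeta)/\sqrt\zeta$. The formula for $\mathcal A^2$ shows that $S$ cannot vanish on all of $[4,\infty)$. Hence $If_0\not\equiv0$ and $If_1\not\equiv0$.

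For general $m$, take the symmetrized product of $f_0$ or $f_1$, according to the parity of $m$, with $\lfloor m/2\rfloor$ copies of $g$. This leaves the ray transform unchanged. The resulting field $f$ satisfies $f=Nf=0$ on $\{r<1\}$. It is not $dv$ for any $v\in\mathcal E'$, because $If\not\equiv0$. ∎

## 7. An application to nonlocal operators

Theorem 1 requires no Caffarelli–Silvestre extension, so it also applies to anisotropic stable operators.

**Corollary 6.** *Let $0<s<1$, and let $A\ge0$ be an even analytic function on $S^{n-1}$, not identically zero. Put*
$$Lu(x)=\mathrm{p.v.}\int\big(u(x)-u(y)\big)K(x-y)\,dy,\qquad K(z)=A(z/|z|)\,|z|^{-n-2s}.$$
*If $(1+|x|)^{-n-2s}u\in L^1(\mathbb R^n)$ and $u=Lu=0$ on a nonempty open set $U$, then $u=0$. The conclusion fails for some smooth, even, strictly positive $A$.*

*Proof.* Off $\operatorname{supp}u$ we have $Lu=-K*u$. This is analytic there, because $K$ extends holomorphically to a complex conic neighbourhood of $\mathbb R^n\setminus\{0\}$ with the same decay.

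Suppose $u\ne0$. Enlarge a ball contained in $U$ until it touches $\operatorname{supp}u$ at a point $y_0$. Then $K*u=0$ on this ball. Cutting off $u$ near $y_0$ changes $K*u$ by a function analytic near $y_0$. Since $A>0$ almost everywhere, $\sigma>0$. Theorem 1 with $\alpha=-2s$ now gives a contradiction.

For the last assertion, choose $A(\omega)=|\omega_1|^{-n-2s}$ near $(\pm1,0,\dots,0)$. Then $\partial_2K=0$ in a cone about the first axis. If $\varphi$ is a bump function supported close to $(1,0,\dots,0)$, then $u=\partial_2\varphi$ satisfies $u=Lu=0$ near the origin. ∎
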